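# Optimal photon-mode representations for ab initio quantum light–matter calculations in general electromagnetic environments

Claude

*Autonomous unpublished manuscript*

## Abstract

Macroscopic quantum electrodynamics (MQED) supplies ab initio calculations with the coupling strengths of real, lossy cavities. It supplies them as a continuum, which existing calculations sample densely and without an error bound. Here we determine how many photon modes are needed. For any environment with frequency cutoff $\Omega$, we construct $n$ independent, lossless modes per polarization that reproduce the exact many-body ground-state energy to within $\Omega\,e^{-2\pi\sqrt n+O(\ln n)}$. The bound is independent of the molecule, the number of electrons, the coupling strength and the shape of the spectrum. We prove that no choice of modes improves the constant $2\pi$. The upper bound extends to potential energy surfaces and to the exact density functional, and additional modes give a relative error bound for broadened Casida spectra. For a gold microcavity, 37 modes per polarization guarantee a ground-state error below 0.5 meV.

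## 1. Introduction

The vacuum field of a nanophotonic structure can change the excitations of a molecule and, at sufficiently large coupling, its ground state. Predicting these changes requires the full electronic structure together with the true spectrum of the absorbing environment.

Svendsen, Thygesen, Rubio and Flick brought the two together by combining MQED with quantum-electrodynamical density-functional theory (QEDFT) [1]. They sample the photon continuum uniformly and compute linear spectra with a mean-field photon kernel. The sampling error is not bounded, and the number of modes is prohibitive for correlated treatments of light-induced structural changes. Few-mode quantization [2] is more compact, but its modes interact. Ref. [1] leaves open whether efficient sampling is possible within its formalism.

Rigorous results on bath compression have been obtained in other settings. Hamiltonian chain mappings need a number of modes that grows with the simulated time [3]. For piecewise analytic spectra, polylogarithmically many complex frequencies reproduce the bath correlation function [4, 5]. Trowbridge extends this to correlated states and gives a $\ln^2(1/\epsilon)$ lower bound for approximating certain bath kernels [6]. His bosonic theorems assume a bounded impurity of fixed dimension, and they reach correlated ground states only for gapped baths. For fermionic baths and impurities of fixed size, rational approximation and Krylov bases compress the ground state independently of the coupling [7–9]. None of these results covers a molecule in a metallic cavity, where the dipole is unbounded, the electron number is arbitrary and the bosonic bath is gapless.

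In this paper we solve the ground-state problem in that setting. We first derive a nonperturbative inequality that compares any two environments. We then use it to construct effective modes and show that

$$n=\frac{1+o(1)}{4\pi^2}\,\ln^2\frac{\Omega}{\epsilon}$$

modes per polarization are sufficient, and in the worst case necessary, for an energy error $\epsilon$. To our knowledge, both the uniform bound and its sharp constant are new. All results are analytical.

## 2. Theory and Methodology

### 2.1 Macroscopic quantum electrodynamics

We use atomic units and consider $N$ electrons with $H_{\rm Mat}=-\frac12\sum_i\nabla_i^2+V$. Here $V$ is any real, permutation-symmetric function of the positions whose positive part is locally integrable and whose negative part is infinitesimally form-bounded by the kinetic energy. This includes all Coulomb molecules with clamped nuclei.

With $\mathbf R=\sum_i\mathbf r_i$, the length-gauge Hamiltonian of Ref. [1], less the zero-point energy, is

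$$H=H_{\rm Mat}+\frac12\sum_k\Big[p_k^2+(\omega_kq_k+\boldsymbol\lambda_k\cdot\mathbf R)^2-\omega_k\Big].\tag{1}$$

The sum may be an integral. The environment enters only through the positive semidefinite $3\times3$ measure $d\nu=\sum_k\boldsymbol\lambda_k\boldsymbol\lambda_k^T\delta(\omega-\omega_k)\,d\omega$. For an emitter at $\mathbf r_0$, MQED expresses it through the dyadic Green's function:

$$d\nu(\omega)=\frac{2\omega}{\pi\epsilon_0c^2}\,{\rm Im}\,\mathbf G(\mathbf r_0,\mathbf r_0,\omega)\,d\omega,\qquad 0<\omega\le\Omega.\tag{2}$$

We assume only that the total weight $\Lambda=\int d\nu$ is finite. The ground-state energy $E[\nu]$ is the infimum of $\langle H\rangle$ over antisymmetric states for which the kinetic energy, photon energy, $\langle|V|\rangle$ and $\langle\sum_ir_i^2\rangle$ are finite. A minimizer need not exist.

We use two transforms of $\nu$,

$$m(\xi)=\int\frac{d\nu(\omega)}{\omega^2+\xi^2},\qquad S(w)=\int\frac{d\nu(\omega)}{\omega+w},\tag{3}$$

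which are connected by the identity

$$\frac1{\omega+w}=\frac2\pi\int_0^\infty\frac{\xi^2\,d\xi}{(\xi^2+\omega^2)(\xi^2+w^2)}.\tag{4}$$

The symbol $\preceq$ denotes the order of symmetric matrices. Outside Eq. (2) and Section 3.4, $C$ and $c$ denote positive absolute constants that may change from line to line.

### 2.2 Comparing two environments

The mixture $\nu_s=(1-s)\nu_0+s\nu_1$ of two environments is again an environment. Suppose first that there are finitely many modes and that the electrons are confined. Let $w_I$ be the exact excitation energies of the coupled system at parameter $s$, and define the oscillator strengths $F_I=2w_I\,{\rm Re}(\mathbf R_{I0}^*\mathbf R_{I0}^T)$.

Supplementary Note A proves two facts. The first is a coupling-constant formula, valid for almost every $s$:

$$\frac{dE[\nu_s]}{ds}=\frac14\sum_I{\rm Tr}\big[F_I(S_1-S_0)(w_I)\big].\tag{5}$$

The second states that no molecule is more polarizable at imaginary frequency than $N$ free electrons in the same environment:

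$$\chi_s(\xi):=\sum_I\frac{\xi^2F_I}{\xi^2+w_I^2}\preceq A_s(\xi)^{-1},\qquad A_s:=N^{-1}+m_s.\tag{6}$$

**Theorem 1.** *Let $\kappa_j(\xi)$ be the three eigenvalues of $A_0^{-1}A_1$. For all $N$ and $V$, and for discrete or continuous environments,*

$$E[\nu_1]-E[\nu_0]\le\frac1{2\pi}\int_0^\infty\sum_j\max\{0,\ln\kappa_j(\xi)\}\,d\xi.\tag{7}$$

*Proof.* By Eq. (4), the right side of Eq. (5) equals $(2\pi)^{-1}\int{\rm Tr}[(A_1-A_0)\chi_s]\,d\xi$. At each $\xi$, apply a congruence that takes $A_0$ to the identity and $A_1$ to ${\rm diag}(\kappa_j)$. By Eq. (6), the diagonal entries of the correspondingly transformed $\chi_s$ lie between $0$ and $[1+s(\kappa_j-1)]^{-1}$. Integration over $s$ gives Eq. (7). Note A removes the restriction to finite, confined systems. ∎

Exchanging $\nu_0$ and $\nu_1$ gives a lower bound. Three consequences follow.

- The energy is monotone in $m$.
- Deleting modes of total weight $\Lambda'$ lowers the energy by at most $(2\pi)^{-1}\int\ln\det(1+N\Lambda'/\xi^2)\,d\xi\le\frac32\sqrt{N\|\Lambda'\|}$.
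- The energy is continuous under pointwise convergence of $m$ with bounded $\Lambda$, by dominated convergence.

Equation (5) is of the adiabatic-connection type. Related sum-rule arguments were used by Brorsen to prove ground-state squeezing and monotonicity of the energy in a mode frequency [10].

### 2.3 Effective modes

Let $\hat\omega$ be the frequency operator on the real one-photon space, and let $L$ map $u\in\mathbb R^3$ to the vector $(\boldsymbol\lambda_k\cdot u)_k$. Then $\int f\,d\nu=L^Tf(\hat\omega)L$.

Given a finite-dimensional subspace $\mathcal K$, we diagonalize the projection of $\hat\omega$ onto $\mathcal K$. Its eigenvalues are the new frequencies, and its orthonormal eigenvectors $v_k$ give the new couplings $L^Tv_k$. We call the resulting environment $\nu_{\mathcal K}$. Its Hamiltonian is again Eq. (1), with the dipole self-energy built from the same modes.

To choose $\mathcal K$, set $x(\omega)=\omega/(2\Omega-\omega)\in(0,1]$. Take distinct positive nodes $y_1,\dots,y_{n-1}$ and define

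$$\mathcal R={\rm span}\Big\{1,\frac1{x+y_1},\dots,\frac1{x+y_{n-1}}\Big\},\qquad \mathcal K_n={\rm span}\{\phi(x(\hat\omega))Lu:\phi\in\mathcal R,\ u\in\mathbb R^3\}.\tag{8}$$

This gives at most $3n$ modes. They follow from one generalized eigenproblem with block matrices $\int\omega\,\phi_i\phi_j\,d\nu$ and $\int\phi_i\phi_j\,d\nu$, where the $\phi_i$ are the basis functions of $\mathcal R$.

The construction is a rational Krylov projection, a standard tool for matrix functions [11]. Our main choice of nodes is

$$y_j=n\,e^{2\pi(\sqrt j-\sqrt n)}.\tag{9}$$

Tapered clustering of this kind is known from rational approximation near branch points [12, 13].

## 3. Results and discussion

### 3.1 Ground-state energies

**Theorem 2.** *Let $\mathcal K\supseteq\mathcal K_n$ be finite-dimensional. With the nodes of Eq. (9), for every environment on $(0,\Omega]$, every $N$ and every $V$,*

$$0\le E[\nu]-E[\nu_{\mathcal K}]\le C\,n^6\,\Omega\,e^{-2\pi\sqrt n}.\tag{10}$$

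*With the Zolotarev nodes specified in Note B, and $n\ge2$,*

$$0\le E[\nu]-E[\nu_{\mathcal K}]\le24\,\Omega\Big(\pi\sqrt{n-1}+\tfrac14\Big)^2e^{-\pi\sqrt{n-1}}.\tag{11}$$

Equation (10) has the better exponent, while Eq. (11) has explicit constants. Neither contains the coupling strength. The reason is visible in Eq. (6): the projection error grows in proportion to $m$, but the response of the electrons is bounded by $m^{-1}$. The theorem therefore covers ultrastrong, deep strong and collective coupling.

The exponent in Eq. (10) cannot be improved, even by choosing the modes specifically for the cavity.

**Theorem 3.** *For every $n$ there is an isotropic environment $\nu$ on $(0,\Omega]$ with the following property. For every environment $\nu'$ with at most $3n$ modes, of arbitrary frequencies, strengths and polarizations,*

$$\sup_V\big|E[\nu]-E[\nu']\big|\ge c\,n^{-8}\,\Omega\,e^{-2\pi\sqrt n}.\tag{12}$$

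*It suffices to take $N=1$ and harmonic potentials $V$.*

The proofs are in Notes B and C. Together, the two theorems give the mode count stated in the Introduction.

### 3.2 Potential energy surfaces and the density functional

Let $\epsilon_n$ denote the upper bound in Theorem 2. Since the error lies in $[0,\epsilon_n]$ for every $V$, the energy difference between any two nuclear geometries is also reproduced to within $\epsilon_n$, at fixed $\nu$. This covers binding energies and barriers. No gap or nondegeneracy is required.

For an external potential $v\in L^{3/2}+L^\infty$, define the universal functional by Lieb's Legendre transform [14], $\mathcal F_\nu[\varrho]=\sup_v\{E[\nu;v]-\int v\varrho\}$. Taking suprema in Theorem 2 gives

$$\mathcal F_{\nu_{\mathcal K}}[\varrho]\le\mathcal F_\nu[\varrho]\le\mathcal F_{\nu_{\mathcal K}}[\varrho]+\epsilon_n\tag{13}$$

for every density $\varrho$. The exact ground-state functional of a lossy continuum is thus uniformly approximated by that of a few lossless modes.

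### 3.3 Linear absorption spectra

Consider the Casida problem of Refs. [1, 15], with a frequency-independent electronic kernel, a stable ground state and the mean-field photon kernel including the self-energy. It is a coupled-oscillator problem. Eliminating the photon block gives the polarizability at squared frequency $\zeta$:

$$\alpha(\zeta)=\big[\alpha_0(\zeta)^{-1}-\zeta\mu(\zeta)\big]^{-1},\qquad\mu(\zeta)=\int\frac{d\nu(\omega)}{\omega^2-\zeta}.\tag{14}$$

Here $\alpha_0=\sum_IF_I^0/(w_I^2-\zeta)$ is the photon-free result, with $w_I>0$ and $\sum_IF_I^0$ positive definite. Such an elimination is known at the mean-field level [16]. Our purpose is to show that one set of modes can serve both ground-state and Casida calculations.

For a real polarization $u\neq0$ and $\zeta=\sigma+ib$ with $b>0$, define $\mathcal A(\zeta)=u^T{\rm Im}[\zeta\alpha(\zeta)]u$. This is the oscillator-strength spectrum, weighted by squared frequency and broadened by a Lorentzian in that variable.

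Cover a window $\sigma\in[\sigma_1,\sigma_2]$ by $J=\lceil(\sigma_2-\sigma_1)/2b\rceil$ points $\zeta_j=\sigma^{(j)}+ib$, so that every $\zeta$ in the window is within $b$ of some $\zeta_j$. Add to $\mathcal K$ the real and imaginary parts of $(\hat\omega\pm\sqrt{\zeta_j})^{-l}Le$, for $l=1,\dots,k$ and the three Cartesian unit vectors $e$. This costs at most $4kJ$ modes per polarization and preserves Theorem 2.

**Theorem 4.** *For $k\ge2$, every such $\alpha_0$ and every environment, throughout the window,*

$$\big|\ln(\mathcal A_{\mathcal K}/\mathcal A)\big|\le3\cdot5^{1-k}.\tag{15}$$

The proof is in Note D. The number of added modes depends on the window and the resolution, but not on $\Omega$.

### 3.4 Spherical microcavity

For an emitter at the center of the gold shell of Ref. [1], $d\nu/d\omega$ is $\omega^2[1+{\rm Re}\,r^{\rm TM}_1(\omega)]/(3\pi^2\epsilon_0c^3)$ times the unit matrix. The cutoff is $\Omega\approx8.5$ eV. The density of 10 points per meV used there to display the mode structure corresponds to about 85,000 modes per polarization.

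With $n=37$, Eq. (11) gives

$$E[\nu]-E[\nu_{\mathcal K}]\le204\ {\rm eV}\times(6\pi+\tfrac14)^2e^{-6\pi}<0.5\ {\rm meV}.$$

This holds for every radius and damping rate, and for any molecule or number of molecules at the center.

For a spectral window of 40 meV at a half-width of 1 meV, $J\approx20$. Taking $k=6$, about 480 further modes per polarization guarantee a relative error of 0.1% in the broadened spectrum.

### 3.5 General electromagnetic environments

Theorem 2 needs no smoothness, so it applies directly to numerically computed Green's functions. For a specific cavity, Theorem 1 also bounds the error of any proposed set of modes by a single frequency integral, without an electronic-structure calculation.

The results have three limitations. They concern the dipole Hamiltonian (1) with a local potential and a given cutoff. They control the representation of the environment, so errors from basis sets, approximate functionals and Fock-space truncation are additional. Finally, Theorem 4 holds at the Casida level, and we have not proved an analogue for exact many-body spectra at real frequencies.

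## 4. Conclusion

We have shown that the photon continuum of any lossy environment can be replaced by a small set of independent modes, with a ground-state error that is uniform in the molecule and the coupling strength. The worst-case error is $\Omega\,e^{-2\pi\sqrt n}$ up to powers of $n$, and no other choice of modes does better. Because the effective Hamiltonian has the usual multimode form, it can be used directly in QEDFT and in correlated wave-function methods. This answers the sampling question of Ref. [1] and supplies error bounds for the environment in such calculations.

## Supporting Information

### Supplementary Note A: The comparison inequality

**Confinement.** Add $\vartheta\sum_ir_i^2$ to $V$. As $\vartheta\downarrow0$, the energy decreases to $E[\nu]$ by its definition as an infimum. Our bounds do not depend on $V$, so we may assume $\vartheta>0$.

With finitely many modes, $H$ is then a Schrödinger operator in $(\mathbf r,q)$ with compact resolvent and exponentially decaying eigenfunctions. Its form domain does not depend on the couplings. We fix any ground state $|0\rangle$.

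**Proof of Eq. (5).** Realize $\nu_s$ on the union of the two sets of modes, with couplings multiplied by $\sqrt{1-s}$ and $\sqrt s$. The energy is continuous on $[0,1]$ and locally Lipschitz in $(0,1)$. Wherever it is differentiable, the Hellmann–Feynman formula holds in any ground state.

Let $a_k$ be the annihilation operator of mode $k$. The commutator $[H,a_k]=-\omega_ka_k-\sqrt{\omega_k/2}\,\boldsymbol\lambda_k\cdot\mathbf R$ gives

$$(a_k)_{I0}=-\sqrt{\omega_k/2}\;\frac{\boldsymbol\lambda_k\cdot\mathbf R_{I0}}{w_I+\omega_k}.$$

The Hellmann–Feynman derivative with respect to the logarithm of the weight of mode $k$ is therefore

$$\tfrac12\big\langle(\boldsymbol\lambda_k\cdot\mathbf R)(\omega_kq_k+\boldsymbol\lambda_k\cdot\mathbf R)\big\rangle=\frac12\sum_I\frac{w_I\,|\boldsymbol\lambda_k\cdot\mathbf R_{I0}|^2}{w_I+\omega_k}=\frac14\sum_I\frac{\boldsymbol\lambda_k^TF_I\boldsymbol\lambda_k}{w_I+\omega_k}.$$

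The chain rule yields Eq. (5).

**Proof of Eq. (6).** For real linear functions $X,Y$ of $(\mathbf r,q)$ that are symmetric in the electrons, the Thomas–Reiche–Kuhn sum rule reads $\sum_I2w_I{\rm Re}(X_{I0}^*Y_{I0})=\nabla X\cdot\nabla Y$. Define

$$\mathcal G(X,Y)=\sum_I2w_I\,{\rm Re}(X_{I0}^*Y_{I0})\frac{\xi^2}{\xi^2+w_I^2}.$$

The sum rule gives $\mathcal G(X,X)\le|\nabla X|^2$.

Put $Q_k=q_k+\omega_k\boldsymbol\lambda_k\cdot\mathbf R/(\xi^2+\omega_k^2)$. The equation of motion $w_I^2(q_k)_{I0}=\omega_k^2(q_k)_{I0}+\omega_k\boldsymbol\lambda_k\cdot\mathbf R_{I0}$ implies $(Q_k)_{I0}=(q_k)_{I0}(\xi^2+w_I^2)/(\xi^2+\omega_k^2)$. By the sum rule,

$$\mathcal G(Q_k,Y)=\frac{\xi^2}{\xi^2+\omega_k^2}\frac{\partial Y}{\partial q_k}.$$

Hence the $Q_k$ are $\mathcal G$-orthogonal to each other and to $\mathbf R$. Now take

$$X=\frac{u\cdot\mathbf R}N-\sum_k\frac{\boldsymbol\lambda_k\cdot u}{\omega_k}q_k=(Au)\cdot\mathbf R-\sum_k\frac{\boldsymbol\lambda_k\cdot u}{\omega_k}Q_k,$$

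where $A=N^{-1}+m(\xi)$. The inequality $\mathcal G(X,X)\le|\nabla X|^2$ becomes

$$u^TA\chi Au\le\frac{|u|^2}N+\sum_k\frac{(\boldsymbol\lambda_k\cdot u)^2}{\omega_k^2}\Big(1-\frac{\xi^2}{\xi^2+\omega_k^2}\Big)=u^TAu.$$

This is Eq. (6).

**Continuous environments.** The photon part of $\langle H\rangle$ is $\|(\hat\omega^{1/2}a+L\mathbf R/\sqrt2)\Psi\|^2$, a sum of nonnegative contributions from the modes. Form $\nu^\delta$ by deleting frequencies below $\delta$ and rounding the others up to the grid $\delta(1+\delta)^j$. At most three modes couple at each grid point, so $\nu^\delta$ is finite.

The vacuum trial state bounds all the energies from above, uniformly in $\delta$. For near-minimizers, the confinement then bounds $\langle R^2\rangle$, and hence also $\|\hat\omega^{1/2}a\Psi\|$.

Deletion cannot raise the energy. Placing the deleted modes in their vacuum shows that it lowers the energy by at most $\frac12\|\nu((0,\delta))\|\langle R^2\rangle$, which tends to zero. Rounding changes the vector inside the norm by at most $\delta\|\hat\omega^{1/2}a\Psi\|$. Thus $E[\nu^\delta]\to E[\nu]$.

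The functions $m^\delta$ converge pointwise to $m$. The integrand of Eq. (7) is dominated by the integrable function $3\ln(1+N\max_i\|\Lambda_i\|/\xi^2)$. Theorem 1 therefore passes to the limit. ∎

### Supplementary Note B: Proof of Theorem 2

**Reduction to finitely many modes.** Choose nested finite-dimensional spaces containing $\mathcal K$ whose union is dense. The projected frequency operators converge strongly. The functions $m$ therefore converge, and so do the energies by Theorem 1.

The vector $v=(x(\hat\omega)+y_j)^{-1}Lu$ is the unique solution of $[\hat\omega+y_j(2\Omega-\hat\omega)]v=(2\Omega-\hat\omega)Lu$. Projecting this equation shows that $v$ is the same in each of these spaces. We may thus assume that $\nu$ is finite.

**The projection error.** Let $v_*=(\hat\omega+w)^{-1}Lu$. Completing the square gives

$$u^T(S-S_{\mathcal K})(w)\,u=\min_{v\in\mathcal K}\langle v_*-v,(\hat\omega+w)(v_*-v)\rangle\ge0.\tag{B1}$$

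With Eq. (5), this proves $E[\nu]\ge E[\nu_{\mathcal K}]$.

Since $\mathcal K$ contains the range of $L$, both environments have the same $\Lambda$. Therefore

$$m_{\mathcal K}\succeq\frac{\Lambda}{\xi^2+\Omega^2}\succeq\theta m,\qquad\theta=\frac{\xi^2}{\xi^2+\Omega^2}.\tag{B2}$$

Theorem 1 now bounds the error by $3\Omega/2$. It is therefore enough to prove Eq. (10) for large $n$.

**From nodes to energies.** We say that the nodes have *accuracy* $\eta\le\frac12$ if, for every $y\in(0,1)$ that is not a node, there is $\rho_y\in\mathcal R$ with

$$\rho_y(-y)=1,\qquad\rho_y(x)^2\le\min\Big\{1,\frac\eta{x+y}\Big\}\quad(0\le x\le1).\tag{B3}$$

We claim that such nodes give

$$E[\nu]-E[\nu_{\mathcal K}]\le3\Omega\eta\Big(3+\ln\frac1{2\eta}\Big)^2.\tag{B4}$$

Set $y=w/(2\Omega+w)$, so that $\omega+w=2\Omega(x+y)/[(1+x)(1-y)]$. Let $\rho(x)=(1-y)\rho_y(x)/(1+x)$. Then

$$\frac{1-\rho}{\omega+w}=\frac{1-y}{2\Omega}\,\frac{1+x-(1-y)\rho_y(x)}{x+y}.$$

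The numerator vanishes at $x=-y$, so this function belongs to $\mathcal R$. We may therefore take $v=(1-\rho)v_*$ in Eq. (B1).

Put $\varepsilon=2\Omega\eta$. Equation (B3) and the bound $1-y\le\min\{1,2\Omega/(\omega+w)\}$ give $\rho^2\le g(\omega+w)$, where

$$g(\xi)=\min\{1,\ \varepsilon/\xi,\ 2\varepsilon\Omega/\xi^2\}.$$

Hence $(S-S_{\mathcal K})(w)\preceq\int g(\omega+w)(\omega+w)^{-1}d\nu$. By continuity this holds for all $w>0$.

The region $\xi>\omega+w$ contributes at most a fraction $2/\pi<2/3$ of the integral in Eq. (4). Since $g$ is nonincreasing,

$$(S-S_{\mathcal K})(w)\preceq\frac6\pi\int_0^\infty g(\xi)\,m(\xi)\frac{\xi^2}{\xi^2+w^2}\,d\xi.$$

Insert this in Eq. (5) with $\nu_0=\nu_{\mathcal K}$ and $\nu_1=\nu$. Equations (6) and (B2) give ${\rm Tr}[m\chi_s]\le3/[s+(1-s)\theta]$. The integral of this bound over $s$ is $3\ln(1/\theta)/(1-\theta)\le3[1+\ln(1/\theta)]$. Therefore

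$$E[\nu]-E[\nu_{\mathcal K}]\le\frac9{2\pi}\int_0^\infty g(\xi)\big[1+\ln(1+\Omega^2/\xi^2)\big]d\xi.$$

Write $\ell=\ln(\Omega/\varepsilon)$ and use $\ln(1+\Omega^2/\xi^2)\le\ln2+2\max\{0,\ln(\Omega/\xi)\}$. The last integral is at most

$$\varepsilon\big[(1+\ln2)(2+\ln2+\ell)+2+2\ell+\ell^2\big]\le\varepsilon(\ell+3)^2.$$

This proves Eq. (B4).

**Zolotarev nodes.** Let $B(x)=\prod_j(x-y_j)/(x+y_j)$. For $0<\delta<1$, Zolotarev's $n-1$ distinct nodes in $(\delta,1)$ satisfy [17]

$$\max_{[\delta,1]}B^2\le4\exp\big[-\pi^2(n-1)/\ln(4/\delta)\big].$$

Choose $\delta=4e^{-\pi\sqrt{n-1}}$, for which the right side equals $\delta$.

Take $\rho_y(x)=B(x)/B(-y)=B(x)B(y)$, and note that $|B|\le1$ on the positive axis. Either both $x$ and $y$ are below $\delta$, or one factor of $\rho_y^2$ is at most $\delta$. In both cases $(x+y)\rho_y^2\le2\delta$. Equation (B4) with $\eta=2\delta$ gives Eq. (11), because $3-\ln16<\frac14$.

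**Tapered nodes.** Put $t_j=2\pi\sqrt j$ and $\gamma(t)=\ln\coth(|t|/2)$.

**Lemma.** *(i) Let $0\le t\le t_n-\ln n$. If $p\le2$ terms are omitted from $\sum_{j=1}^{n-1}\gamma(t-t_j)$, the remaining sum is at least $\frac t4-\frac{p+1}2\ln n-C$.*

*(ii) For $1\le k\le n$, we have $\sum_{j\le n,\,j\ne k}\gamma(t_k-t_j)\le\frac{t_k}4+C$, where $j\ge1$.*

*Proof.* The measure $t'dt'/2\pi^2$ gives unit mass to each cell $[t_j,t_{j+1}]$. Since $\int_{\mathbb R}\gamma=\pi^2/2$, the integral of $\gamma(t-t')\,t'/2\pi^2$ over the whole line is $t/4$. For $t\ge0$, restricting to $t'>0$ increases it by at most $C$.

For (ii), bound each term by the integral over the adjacent cell on the side facing $t_k$. These cells are disjoint.

For (i), bound each term from below by the integral over the adjacent cell on the side facing away from $t$. This covers $[0,t_n]$ except for $p+1$ cells. The density there is at most $\sqrt n/\pi$, and $\gamma(t)\le\ln(1+2/|t|)$. Each missing cell therefore contributes at most $\frac12\ln n+C$. The tail $t'>t_n$ contributes at most $C(1+t_n)e^{t-t_n}\le C$. ∎

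The nodes of Eq. (9) are $y_j=y_*e^{t_j}$ with $y_*=ne^{-t_n}$. For large $n$, $y_1<1<y_{n-1}$. Let $B_k$ be $B$ without the factors $k$ and $k+1$. Part (i) gives, for $0<x\le1$,

$$|B(x)|\le Cn^{1/2}(y_*/x)^{1/4},\qquad|B_k(x)|\le Cn^{3/2}(y_*/x)^{1/4}.$$

For $x<y_*$ these bounds are trivial.

If $y<y_1$, take $\rho_y=(y_1-y)/(x+y_1)$. Then $|\rho_y|\le1$ and $(x+y)\rho_y^2\le y_1=e^{2\pi}y_*$.

If $y_k<y<y_{k+1}$, put $h(x)=x/[(x+y_k)(x+y_{k+1})]$ and take $\rho_y(x)=B_k(x)h(x)/[B_k(-y)h(-y)]$. Then

$$|\rho_y(x)|=|B(y)|\,|B_k(x)|\,\frac{h(x)}{h(y)}.$$

This is at most 1, because $|B(y)|/h(y)\le y_{k+1}$ and $h(x)\le1/y_{k+1}$. Since $y_{k+1}/y_k\le e^{2\pi}$, we also have $h(x)/h(y)\le C\min\{x/y,y/x\}$. Thus

$$(x+y)\rho_y^2\le Cn^4y_*\frac{x+y}{\sqrt{xy}}\min\Big\{\frac xy,\frac yx\Big\}^2\le Cn^4y_*.$$

The accuracy is therefore $\eta=Cn^5e^{-2\pi\sqrt n}$, and Eq. (B4) gives Eq. (10). ∎

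### Supplementary Note C: Proof of Theorem 3

We construct an environment with $3n$ modes that cannot be approximated by fewer than $3n$. Replacing $n$ by $n+1$ then proves the theorem. Put

$$\omega_*=\Omega e^{-t_n},\qquad\omega_j=\omega_*e^{t_j},\qquad\nu=\frac\tau n\sum_{j=1}^n\omega_j^2\,\delta_{\omega_j}\mathbb 1,\qquad\tau=\frac{c_0}{n^2},$$

where $c_0$ is a small absolute constant. Then $m(0)=\tau\mathbb 1$. Suppose that $\nu'$ has fewer than $3n$ modes and has error at most $\epsilon>0$ for one electron in every harmonic potential. Primes refer to $\nu'$.

**Step 1: The competing modes can be taken to be weakly coupled.** For $V=\frac12\mathbf r\cdot W\mathbf r$, the normal-mode determinant gives the standard formula [18]

$$E[\nu]=\frac1{2\pi}\int_0^\infty\ln\det\big(1+W/\xi^2+m(\xi)\big)\,d\xi.$$

Take frequency $w$ along a unit vector $u$, and send the two transverse frequencies to infinity. With $m_u=u^Tmu$, the cavity-induced shift tends to

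$$e_u(w)=\frac1{2\pi}\int_0^\infty\ln\Big(1+\frac{\xi^2m_u(\xi)}{\xi^2+w^2}\Big)d\xi.\tag{C1}$$

Thus $|e_u-e_u'|\le\epsilon$ for all $u$ and $w$. For any environment,

$$c\,w\min\{1,m_u(w)\}\le e_u(w)-e_u(2w)\le\tfrac14w\,m_u(0).$$

The upper bound follows from $\ln(1+z)\le z$. The lower bound follows by restricting the nonnegative integrand of the difference to $[w/2,w]$.

At $w=\epsilon/\tau$, these inequalities give $m'(\epsilon/\tau)\preceq C\tau$, provided $c_0$ is small. The modes of $\nu'$ below $\epsilon/\tau$ therefore have total weight at most $C\epsilon^2/\tau$. Delete them. By Theorem 1, the error is now at most $C\epsilon/\sqrt\tau$, and the remaining environment satisfies $m'(0)\preceq C\tau$.

**Step 2: The energies determine $S$.** Fix $u$, and put $f=u^T(S-S')u$ and $D=\sup_{w\ge0}|f(w)|$. The function $f$ is rational, with at most $4n$ simple poles, all negative.

We use the rational Bernstein inequality of Borwein and Erdélyi [19]. For a rational function $r$ that is bounded on $\mathbb R$ and has poles $z_j$, it bounds $|dr/dx|$ by $\sup_{\mathbb R}|r|$ times the larger of the two half-plane sums $\sum_j2|{\rm Im}\,z_j|/|x-z_j|^2$. Applied to $r(x)=f(x^2)$, it gives

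$$|w\,df/dw|\le2nD.\tag{C2}$$

Interpolate linearly from $m_u'$ to $m_u$, and call the result $m_s$. The normal modes of the oscillator give

$$\frac1{w^2+\xi^2+\xi^2m_s(\xi)}=\sum_I\frac{P_I}{\xi^2+w_I^2},\qquad P_I\ge0,\quad\sum_IP_I=1.$$

Differentiating Eq. (C1) and using Eq. (4), we obtain $e_u(w)-e_u'(w)=\frac14\int_0^1ds\sum_IP_If(w_I)$.

Put $z_I=w_I^2/w^2$. Evaluating the expansion at $\xi=0$ and $\xi=w$ yields $\sum P_I/z_I=1$ and $\sum P_I/(1+z_I)=1/(2+m_s(w))$. Consequently

$$\sum_IP_I\frac{(1-z_I)^2}{z_I(1+z_I)}=\sum_IP_I\Big(1+\frac1{z_I}-\frac4{1+z_I}\Big)=\frac{2m_s(w)}{2+m_s(w)}\le C\tau.$$

By Eq. (C2),

$$|f(w_I)-f(w)|\le\min\{2D,\ nD|\ln z_I|\}\le CnD\frac{|1-z_I|}{\sqrt{z_I(1+z_I)}}.$$

The Cauchy–Schwarz inequality bounds the average of this quantity by $CnD\sqrt\tau$, which is at most $D/2$ for small $c_0$. Hence $\sup_w|e_u-e_u'|\ge D/8$, and so $D\le C\epsilon/\sqrt\tau$. Since $u$ was arbitrary, Eq. (C2) gives

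$$\sup_w\Big\|w\frac d{dw}(S-S')\Big\|\le\frac{Cn\epsilon}{\sqrt\tau}.\tag{C3}$$

**Step 3: A rank obstruction.** Form the $3n\times3n$ Loewner matrix with blocks

$$\Pi_{ij}=\sqrt{\omega_i\omega_j}\int\frac{d\nu(\omega)}{(\omega+\omega_i)(\omega+\omega_j)}=\sqrt{\omega_i\omega_j}\,\frac{S(\omega_i)-S(\omega_j)}{\omega_j-\omega_i},$$

where the quotient is a limit on the diagonal. Each mode contributes rank at most one, so $\Pi'$ is singular.

The geometric mean is at most the logarithmic mean, so each block of $\Pi-\Pi'$ is bounded by the right side of Eq. (C3). Therefore

$$\lambda_{\min}(\Pi)\le\|\Pi-\Pi'\|\le Cn^2\epsilon/\sqrt\tau.\tag{C4}$$

On the other hand, $\Pi=(\tau/4n)\,[Z\,{\rm diag}(\omega_k)Z]\otimes\mathbb 1$, where $Z_{ik}=2\sqrt{\omega_i\omega_k}/(\omega_i+\omega_k)$. The inversion formula for Cauchy matrices gives

$$|(Z^{-1})_{ik}|=\frac{Z_{ik}}{\beta_i\beta_k},\qquad\beta_k=\prod_{j\ne k}\frac{|\omega_k-\omega_j|}{\omega_k+\omega_j}.$$

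Part (ii) of the Lemma gives $\beta_k\ge c(\omega_*/\omega_k)^{1/4}$. Using $Z_{ik}\le1$ and $Z_{ik}\sqrt{\omega_i/\omega_k}\le2$, we find

$${\rm Tr}\,\Pi^{-1}=\frac{12n}\tau\sum_{i,k}\frac{Z_{ik}^2}{\beta_i^2\beta_k^2\,\omega_k}\le\frac{Cn^3}{\tau\omega_*}.$$

Thus $\lambda_{\min}(\Pi)\ge c\tau\omega_*/n^3$. With Eq. (C4), this gives $\epsilon\ge c\,\tau^{3/2}\omega_*/n^5\ge c\,n^{-8}\Omega e^{-2\pi\sqrt n}$. ∎

### Supplementary Note D: Proof of Theorem 4

If both $v$ and $(\hat\omega-z)^{-1}v$ lie in the complexification of $\mathcal K$, the projected resolvent maps $v$ to the same vector. By induction and partial fractions, $(\hat\omega^2-\zeta_j)^{-l}Le$ is unchanged by the projection for $l\le k$. Taking products of two such vectors shows that $\nu$ and $\nu_{\mathcal K}$ give the same integrals of $(\omega^2-\zeta_j)^{-l}$ for $l\le2k$.

Choose $j$ with $|\zeta-\zeta_j|\le b$, and put

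$$\rho(\omega)=\Big(\frac{\zeta-\zeta_j}{\omega^2-\zeta_j}\Big)^{2k}\Big(\frac{\omega^2-\bar\zeta_j}{\zeta-\bar\zeta_j}\Big)^{2k-1}.$$

The function $(1-\rho)/(\omega^2-\zeta)$ is a combination of the powers just considered. Hence $\mu-\mu_{\mathcal K}=\int\rho\,(\omega^2-\zeta)^{-1}d(\nu-\nu_{\mathcal K})$.

We have $|\zeta-\zeta_j|/|\zeta-\bar\zeta_j|\le5^{-1/2}$ and $|\omega^2-\zeta|\le2|\omega^2-\zeta_j|$. It follows that $|\rho|\le\delta b/|\omega^2-\zeta|$, with $\delta=5^{1-k}$.

Let $\Gamma={\rm Im}\,\mu=b\int|\omega^2-\zeta|^{-2}d\nu$, and write $\|v\|_\Gamma^2=v^\dagger\Gamma v$. The Cauchy–Schwarz inequality gives

$$|v_1^T(\mu-\mu_{\mathcal K})v_2|\le\delta\big(\|v_1\|_\Gamma\|v_2\|_\Gamma+\|v_1\|_{\Gamma_{\mathcal K}}\|v_2\|_{\Gamma_{\mathcal K}}\big).$$

Taking $v_1=v_2$ real and using $\delta\le\frac15$ shows that $\frac23\Gamma\preceq\Gamma_{\mathcal K}\preceq\frac32\Gamma$. For general vectors, the right side is therefore at most $3\delta\|v_1\|_{\Gamma_{\mathcal K}}\|v_2\|_\Gamma$.

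Set $Y=-\zeta\alpha=(Y_0^{-1}+\mu)^{-1}$, where $Y_0=-\zeta\alpha_0$. Since ${\rm Im}\,Y_0$ is negative definite, ${\rm Im}\,Y_0^{-1}$ is positive definite. Thus

$$-{\rm Im}\,Y=Y^\dagger\,{\rm Im}(Y^{-1})\,Y\succeq Y^\dagger\Gamma Y.$$

This gives $\mathcal A>0$ and $\|Yu\|_\Gamma^2\le\mathcal A$, and likewise for $\nu_{\mathcal K}$.

The matrices $Y$ and $Y_{\mathcal K}$ are complex symmetric, and $Y-Y_{\mathcal K}=-Y_{\mathcal K}(\mu-\mu_{\mathcal K})Y$. Hence $|\mathcal A-\mathcal A_{\mathcal K}|\le3\delta\sqrt{\mathcal A\mathcal A_{\mathcal K}}$. The inequality $|\ln z|\le|z-1|/\sqrt z$ gives Eq. (15). ∎
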